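# A short proof of the zero-speed threshold theorem for bistable Lotka–Volterra fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Xiao and Zhou, and independently Kenne, proved that the direction of the bistable Lotka–Volterra competition front is decided by a threshold $k_1=K(d/r)$, which decreases continuously from $k_2^2$ to $\sqrt{k_2}$. We give a short proof of the whole theorem, including both limits. It rests on two lemmas, each proved by one integration by parts and the second-derivative test at one point. The only result quoted is Kan-on's 1995 theorem that the front exists and that its speed is unique and continuous in $k_1$. The proof also gives an explicit Lipschitz bound for $K$ and explicit rates for its limits.

## 1. Introduction

Consider the system
$$
u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-bu-v),
$$
with $d,r>0$ and $a,b>1$. The coefficients $a,b$ are called $k_1,k_2$ in [8]. Put $\rho=d/r$. A *front* with speed $c$ is a solution $(U,V)(\xi)$, $\xi=x+ct$, of
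$$
\begin{gathered}
U''-cU'+U(1-U-aV)=0,\qquad \rho V''-\frac cr V'+V(1-bU-V)=0,\\
(U,V)(-\infty)=(0,1),\qquad (U,V)(+\infty)=(1,0),\qquad U'>0>V'.
\end{gathered}\tag{1}
$$
If $c=0$, the problem involves only $(\rho,a,b)$, and we speak of a *standing front for* $(\rho,a,b)$.

We use one classical result, which also defines the speed function.

**Fact** (Kan-on [5, Theorem 2.1]; see also Gardner [3]). *For all $d,r>0$ and $a,b>1$, there is exactly one number $c=c(d,r,a,b)$ for which (1) has a solution. For fixed $d,r,b$, it is continuous in $a$.*

Parts (i) and (ii) of the following theorem are the main theorem of [8] (Theorem 1.3 there). Part (iii) is a by-product of our proof.

**Theorem.** *Fix $b>1$.*

*(i) There is a unique function $K:(0,\infty)\to(1,\infty)$ such that*
$$
\operatorname{sgn}c(d,r,a,b)=\operatorname{sgn}\bigl(K(d/r)-a\bigr)\qquad\text{for all } d,r>0,\ a>1 .
$$

*(ii) $K$ is continuous and strictly decreasing, and*
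$$
K(1)=b,\qquad \lim_{\rho\downarrow0}K(\rho)=b^2,\qquad \lim_{\rho\to\infty}K(\rho)=\sqrt b .
$$
*In particular, $K$ maps $(0,\infty)$ bijectively onto $(\sqrt b,b^2)$.*

*(iii) The following estimates hold:*
$$
\frac{\rho}{\sigma}\le\frac{K(\sigma)}{K(\rho)}<1\qquad(0<\rho<\sigma),\tag{2}
$$
$$
0<\frac{K(\rho)^2}{b}-1\le\sqrt{\frac{12\,b^5}{\rho}}\quad(\rho\ge1),\qquad
0<\frac{b^2}{K(\rho)}-1\le\sqrt{12\,b^5\rho}\quad(\rho\le 1).\tag{3}
$$

### Previous results

Alzahrani, Davidson and Dodds identified the threshold $a=b^2$ in the singular limit $d\to0$ [1], and their computations [2] suggested the global picture. Partial sign criteria were obtained by Guo and Lin [4], Nakamura and Ogiwara [9], and others. Kenne [6] settled the case $a=b$, $r=1$. We know of two proofs of the full statement (i)–(ii).

* **Ma, Xiao and Zhou [8]** show that each pair $(a,b)$ has a standing front for at most one $\rho$. They derive the asymptotics of the orbit at both end states, in three cases each. They use analyticity to show that two orbits cross finitely often, and find a suitable crossing by discrete summation over all crossings. Monotonicity of $K$ then follows from continuity of the speed in $d$ and a Maxwell-type identity. The existence of the threshold is quoted, and its limits are deduced from the singular-limit theorem of [1].

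* **Kenne [7]** obtains monotonicity by linearizing about the front. He uses Fredholm theory, the implicit function theorem, positivity of the adjoint kernel and a maximum principle argument. This gives further results that we do not reprove, including $K\in C^\infty$ and $K'<0$.

### What is new

We keep the setting of [8]. The orbit graph $H$, the energies $P,Q$, the moment $A$, the weight $(H_1+H_2)/u$, and the idea of comparing slopes at a crossing all come from that paper. Everything we need about them is proved below. There are two new steps.

1. *The right crossing is the point where $A$ is largest* (Lemma 1). This choice removes the endpoint asymptotics, the analyticity and the summation over crossings. It also works for two fronts with different values of $a$. One inequality then gives the uniqueness, strict monotonicity and continuity of $K$, without the Maxwell identity or continuity of the speed in $d$.

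2. *The same test at the point where $P$ is largest gives both limits* (Lemma 2), without singular perturbation theory or compactness. For $c=0$, the identity used in that lemma is a rearrangement of an energy identity of Kenne [7], who deduced $\sqrt b<a<b^2$ for standing fronts. Our form also applies to moving fronts, which gives the existence of the threshold directly.

The estimates (2) and (3) are not part of the threshold theorems stated in [7, 8].

## 2. Preliminaries

**Exchange of species.** If $(U,V)$ is a front for $(d,r,a,b)$ with speed $c$, substitution in (1) shows that $\xi\mapsto\bigl(V(-\sqrt\rho\,\xi),\,U(-\sqrt\rho\,\xi)\bigr)$ is a front for $(1/d,1/r,b,a)$ with speed $-c/\sqrt{dr}$. This is the well-known symmetry
$$
c(d,r,a,b)=-\sqrt{dr}\;c(1/d,1/r,b,a).\tag{4}
$$

**Energies.** Let $(U,V)$ be any front. Then $U'\to0$ at $\pm\infty$. Indeed, $U'$ takes the value $U(\xi+1)-U(\xi)=o(1)$ somewhere in $[\xi,\xi+1]$, and it solves the linear equation $p'-cp=o(1)$ on that interval. Likewise $V'\to0$. Being bounded and integrable, $U'$ and $V'$ are square integrable.

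Since $U'>0>V'$, we can write $V=H(U)$, where $H\in C[0,1]\cap C^1(0,1)$, $H'<0$, $H(0)=1$ and $H(1)=0$. Let $F(s)=s^2-\frac23s^3$, which is nonnegative on $[0,1]$, and define
$$
P(u)=2a\int_0^u sH(s)\,ds-F(u),\qquad
Q(u)=b\Bigl(uH(u)^2+\int_u^1H(s)^2\,ds\Bigr)-F(H(u)).\tag{5}
$$
Multiply the first equation of (1) by $2U'$ and integrate over $(-\infty,\xi)$. Multiply the second by $2V'$ and integrate over $(\xi,\infty)$, using $-\int_\xi^\infty U\,(V^2)'=uH(u)^2+\int_u^1H^2$ with $u=U(\xi)$. This gives
$$
P(u)=U'(\xi)^2-2c\int_{-\infty}^{\xi}(U')^2,\qquad
Q(u)=\rho V'(\xi)^2+\frac{2c}{r}\int_\xi^\infty (V')^2.\tag{6}
$$
For a standing front, (6) gives $P(1)=Q(0)=0$, that is,
$$
\int_0^1uH\,du=\frac1{6a},\qquad \int_0^1H^2\,du=\frac1{3b}\tag{7}
$$
(compare [4, 8]). Since $V'=H'(U)U'$, a standing front also satisfies
$$
P>0,\qquad Q=\rho\,P\,(H')^2>0\qquad\text{on }(0,1).\tag{8}
$$

**An integration by parts.** Let $g\in C[0,1]\cap C^1(0,1)$ satisfy $g'<0$ and $g(1)=0$, and put $w(u)=g(u)/u$. Then $w'<0$, and $w$ decreases from $+\infty$ to $0$ on $(0,1)$. If $\Phi\in C^1[0,1]$, $\Phi(0)=0$ and $\Phi'(u)=O(u)$, then
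$$
\int_t^1w\,\Phi'\,du=\int_t^1\bigl(\Phi(u)-\Phi(t)\bigr)\,|w'(u)|\,du\qquad(0\le t<1).\tag{9}
$$
Indeed, the boundary term $w(u)\bigl(\Phi(u)-\Phi(t)\bigr)$ vanishes at $u=1$ and at $u=t$; when $t=0$, it is $O(u)$ as $u\to0$. The right side converges absolutely because $u^2|w'|=g+u|g'|$ is integrable.

## 3. Two lemmas

**Lemma 1.** *Suppose there are standing fronts for $(\rho_1,a_1,b)$ and for $(\rho_2,a_2,b)$. Then*
$$
a_1\le a_2\quad\Longrightarrow\quad a_2\rho_2\le a_1\rho_1 .
$$

*Proof.* Let $H_i,P_i,Q_i$ belong to the two fronts, and put
$$
A(u)=\int_0^u s\,\bigl(H_2(s)-H_1(s)\bigr)\,ds,\qquad w(u)=\frac{H_1(u)+H_2(u)}{u}.
$$
Since $wA'=H_2^2-H_1^2$, formula (9) reads
$$
\int_t^1\bigl(H_2^2-H_1^2\bigr)\,du=\int_t^1\bigl(A(u)-A(t)\bigr)\,|w'(u)|\,du .\tag{10}
$$
For $t=0$ the left side vanishes by (7), so $A$ is not negative throughout $(0,1)$. At the endpoints, $A(0)=0$ and $A(1)=\frac1{6a_2}-\frac1{6a_1}\le0$. Hence $A$ attains its maximum over $[0,1]$ at some interior point $t$, and $A(t)\ge0$.

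At this point $A'(t)=0$ and $A''(t)\le0$. Thus
$$
H_2(t)=H_1(t),\qquad H_2'(t)\le H_1'(t)<0 .
$$
Because $t$ is a global maximum point, the right side of (10) is nonpositive. So (5) and $H_2(t)=H_1(t)$ give
$$
Q_2(t)-Q_1(t)=b\int_t^1\bigl(H_2^2-H_1^2\bigr)\,du\le0 .
$$
Also by (5),
$$
\frac{P_2(t)}{a_2}-\frac{P_1(t)}{a_1}=2A(t)+\Bigl(\frac1{a_1}-\frac1{a_2}\Bigr)F(t)\ge0 .
$$
Combining these three comparisons with (8), we obtain
$$
a_2\rho_2=\frac{Q_2(t)}{\bigl(P_2(t)/a_2\bigr)\,H_2'(t)^2}\le\frac{Q_1(t)}{\bigl(P_1(t)/a_1\bigr)\,H_1'(t)^2}=a_1\rho_1 .\qquad\blacksquare
$$

**Lemma 2.** *If $c(d,r,a,b)\le0$, then $a^2>b$. If $c(d,r,a,b)=0$, then*
$$
0<\frac{a^2}{b}-1\le\sqrt{\frac{12\,a^5}{\rho}} .
$$

*Proof.* Let $c\le0$. By (6), $P>0$ on $(0,1)$ and $Q(0)\le0$. The latter says that $\int_0^1H^2\le\frac1{3b}$, with equality if $c=0$. By (5),
$$
P'(u)=2u\,\bigl(aH(u)-(1-u)\bigr).
$$
Take $w(u)=\bigl(aH(u)+1-u\bigr)/u$, so that $wP'=2\bigl(a^2H^2-(1-u)^2\bigr)$. Formula (9) with $t=0$ gives
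$$
\frac{a^2}{b}-1\ \ge\ 3a^2\int_0^1H^2\,du-1\ =\ \frac32\int_0^1P\,|w'|\,du\ >\ 0 .\tag{11}
$$
This proves the first assertion.

Now let $c=0$, so that the first inequality in (11) is an equality. We bound $P$ in two ways.

Since $P(0)=P(1)=0$, the function $P$ attains its maximum at an interior point $t$. There $P'(t)=0$, and so $0\ge P''(t)=2t\,\bigl(aH'(t)+1\bigr)$. Thus $|H'(t)|\ge1/a$. Since $H$ is decreasing and $F\ge0$, (5) and (7) give $Q\le b\int_0^1H^2=\frac13$. By (8),
$$
P(u)\le P(t)=\frac{Q(t)}{\rho H'(t)^2}\le\frac{a^2}{3\rho}\qquad(0<u<1).
$$
On the other hand, $H\le1$ gives $P(u)\le au^2$ and $w(u)\le2a/u$. Hence $P\le4a^3/w^2$.

Substitute $y=w(u)$ in (11), and use $\int_0^\infty\min\{\alpha^2,\beta^2/y^2\}\,dy=2\alpha\beta$ for $\alpha,\beta>0$. We get
$$
\frac{a^2}{b}-1\le\frac32\int_0^\infty\min\Bigl\{\frac{a^2}{3\rho},\,\frac{4a^3}{y^2}\Bigr\}\,dy
=3\cdot\frac{a}{\sqrt{3\rho}}\cdot2a^{3/2}=\sqrt{\frac{12\,a^5}{\rho}} .\qquad\blacksquare
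$$

## 4. Proof of the Theorem

**The threshold.** Fix $d,r$, and consider the continuous function $a\mapsto c(d,r,a,b)$ on $(1,\infty)$. By Lemma 2, it is positive for $a\le\sqrt b$. By (4) and Lemma 2 applied to $(1/d,1/r,b,a)$, it is negative for $a\ge b^2$. It therefore has a zero.

By uniqueness of the speed, its zeros are exactly those $a$ for which there is a standing front for $(\rho,a,b)$. If $a_1\le a_2$ are zeros, Lemma 1 gives $a_2\rho\le a_1\rho$, so $a_1=a_2$. Thus there is exactly one zero, and it depends on $d,r$ only through $\rho$. Call it $K(\rho)$. By the intermediate value theorem, $c>0$ for $a<K(\rho)$ and $c<0$ for $a>K(\rho)$. This proves (i).

**Monotonicity and continuity.** Let $\rho<\sigma$. If $K(\rho)\le K(\sigma)$, Lemma 1 would give $\sigma K(\sigma)\le\rho K(\rho)\le\rho K(\sigma)$, which is false. Hence $K(\sigma)<K(\rho)$. Lemma 1, with the two fronts in the other order, now gives $\rho K(\rho)\le\sigma K(\sigma)$. This proves (2). So $K$ is strictly decreasing, and it is continuous because
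$$
|\log K(\sigma)-\log K(\rho)|\le|\log\sigma-\log\rho| .
$$

**The value at $1$.** By (4), $c(1,1,b,b)=-c(1,1,b,b)$. This speed is therefore zero, and $K(1)=b$.

**The limits.** For $\rho\ge1$ we have $K(\rho)\le K(1)=b$. Lemma 2, applied to the standing front for $(\rho,K(\rho),b)$, then gives the first estimate in (3). By (4), for every $\rho>0$ there is also a standing front for $(1/\rho,\,b,\,K(\rho))$. Lemma 2 applied to it gives the second estimate in (3). Hence $K(\rho)\to\sqrt b$ as $\rho\to\infty$, and $K(\rho)\to b^2$ as $\rho\downarrow0$. This proves (ii) and (iii). $\blacksquare$

The two corollaries in [8] follow at once. For all $d,r>0$, the speed is positive if $a\le\sqrt b$ and negative if $a\ge b^2$. For $\sqrt b<a<b^2$, it has the sign of $K^{-1}(a)-d/r$. In particular, $\operatorname{sgn}c(d,r,b,b)=\operatorname{sgn}(r-d)$.
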